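\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\chF}{{\boldsymbol 1}}
\newcommand{\vL}{\varLambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gO}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\frq}{\operatorname{freq}}

\begin{document}
\title[Model sets and three-point correlations]
{How positivity recovers a model set from its three-point correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng and Moody that a regular model
set is determined among model sets by its $2$- and $3$-point correlations, up
to translations in physical and internal space and changes of density $0$,
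provided that the Fourier transform of its window vanishes on no non-empty
open set. One positive average locates large patches of the second set inside
the first, and compactness of the window does the rest. No phases are
recovered and no cut and project scheme is reconstructed.
\end{abstract}
\maketitle

\section{Introduction}

Diffraction measures the $2$-point correlation of a structure, and this is too
little to identify the structure, even when it is known to be a model set
\cite{BG}. Adding the $3$-point correlation does not always help: there are
periodic counterexamples \cite{GM} and aperiodic ones \cite{DM}. Deng and Moody
\cite[Thm.~3]{DM} found a general condition under which it does. If the zero
set $E$ of the Fourier transform of the window has empty interior, as it does
for every real internal space, then these two correlations single out a regular
model set among all model sets, up to translation and density $0$. The purpose
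of this paper is to give a simpler proof of their theorem (Thm.~\ref{main}).

The proof in \cite{DM} has two stages. First the two model sets are placed in
a common cut and project scheme. This uses the construction of the internal
group as a completion in the autocorrelation topology \cite{BM}, together with
results of \cite{BLM} on windows and irredundant schemes. Then the triple
correlations of the two windows are Fourier transformed. The quotient of the
phases is multiplicative off $E$, it is extended across $E$ to a character, and
Pontryagin duality turns the character into a translation. This second stage is
the classical approach to triple correlations, for which see \cite{CW, GM, JK}.
Lenz and Moody \cite{LM} work with phases too, in the wider setting of pure
point processes, where their criterion calls for correlations beyond the third
once there are extinctions.

Here both stages are replaced by one observation. To ask that a site be
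occupied and that finitely many others be empty is to ask that a certain
\emph{linear} expression $s$ in the occupation numbers be positive. If $v$ is
any other linear expression, then the average of $v^2s$ is known from the
$3$-point correlation, and if this average is positive then $s$ is positive
somewhere. The hypothesis on $E$ is just what is needed to find a suitable $v$
(Lemma~\ref{span}). We deduce that a second set with the same correlation has
arbitrarily large patches which fit inside the given model set
(Prop.~\ref{patch}). For a model set this is enough, since its patches recur
and the window is compact.

The two schemes never have to be identified, neither has to be irredundant,
and the second model set need not be regular. Beyond the basic facts on model
sets listed in \S\ref{ms}, we use only the convolution and uniqueness theorems
for the Fourier transform on $L^1$. For real internal spaces even these can be
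avoided (\S\ref{real}), which gives an argument in position space of the sort
that Mermin \cite{Mermin} asked for.

Several ingredients have well-known ancestors. Lemma~\ref{span} is a local
version of Wiener's theorem on $L^2$-spans of translates \cite{Wiener}.
Detecting the sign of a function by integrating it against squares is standard
in the moment problem, see \cite{Lasserre}. The compactness step in \S\ref{p2ms}
is the one familiar from the torus parametrization \cite{Schlottmann2}. What we
have not seen elsewhere is their combination into a uniqueness proof for
correlations.

\section{Model sets}\label{ms}

Our conventions are those of \cite{DM}. Let $C_R$ be the open cube in $\RR^d$
with centre $0$ and side $R$. The {\em density} of a uniformly discrete set
$X$ is
\[ \dens X:=\lim_{R\to\infty}R^{-d}\card(X\cap C_R) \]
when the limit exists. It is unchanged by translating $X$.

A {\em cut and project scheme} is given by a compactly generated locally
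compact Abelian group $H$ and a lattice $\cL\subset\RR^d\times H$ which
projects injectively to $\RR^d$ and densely to $H$. Thus
$\cL=\{(x,x^\star):x\in L\}$, where $L$ is a subgroup of $\RR^d$ and
$x\mapsto x^\star$ is a homomorphism of $L$ onto a dense subgroup of $H$. We
fix the Haar measure $\theta$ on $H$ for which $\cL$ has covolume $1$, and for
$W\subset H$ we put
\[ \vL(W):=\{x\in L: x^\star\in W\}\,. \]

A {\em window} is a set $\gO$ with $\Sigma^\circ\subset\gO\subset\Sigma$, where
$\Sigma$ is non-empty, compact, and the closure of its interior $\Sigma^\circ$.
The {\em model sets} belonging to $\gO$ are the sets
\begin{equation}\label{translates}
 x+\vL(y+\gO)\,,\qquad (x,y)\in\RR^d\times H\,.
\end{equation}
They are {\em regular} if $\theta(\partial\Sigma)=0$. We call the sets
\eqref{translates} the {\em translates} of $\vL(\gO)$. The shift $y$ in internal
space is present in the proof in \cite{DM} as well, and the theorem would be
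false without it (\S\ref{shift}).

We need two standard facts about a relatively compact set $W\subset H$.
\begin{itemize}
\item[(i)] $\vL(W)$ is uniformly discrete, and it is relatively dense if $W$
has an interior point \cite{MoodyNato}.
\item[(ii)] If $\theta(\partial W)=0$ then $\dens\vL(W)=\theta(W)$ (uniform
distribution, \cite{Schlottmann1, Moody}).
\end{itemize}
Applying (i) to $\Sigma-\Sigma$ shows that $\Gamma-\Gamma$ is uniformly
discrete for every model set $\Gamma$.

\section{Correlations and frequencies}

Let $\Gamma\subset\RR^d$ be a set for which $\Gamma-\Gamma$ is uniformly
discrete. Its {\em $3$-point correlation}, if it exists, is the measure given by
\[ \gamma^{(3)}_\Gamma(\phi)=\lim_{R\to\infty}R^{-d}
 \sum_{t\in\Gamma\cap C_R}\ \sum_{p,q\in\Gamma}\phi(p-t,q-t)\,,
 \qquad \phi\in C_c(\RR^d\times\RR^d)\,. \]
A test function of small support isolates a single pair of differences. Hence
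knowing $\gamma^{(3)}_\Gamma$ amounts to knowing the {\em frequencies}
\[ \frq_\Gamma(x,y,z):=\dens\{t\in\RR^d: t+x,\,t+y,\,t+z\in\Gamma\}
 =\gamma^{(3)}_\Gamma(\{(y-x,z-x)\})\,. \]
The points $x,y,z$ may coincide, so the $2$-point correlation and
$\dens\Gamma$ are included in this information.

From now on $\gL=\vL(\gO)$ is a regular model set and $\Sigma=\overline{\gO}$.
For $x\in\RR^d$ define a function $f_x$ on $H$ by
\[ f_x(h):=\chF_\Sigma(h+x^\star)\ \text{ if } x\in L\,,\qquad
 f_x:=0\ \text{ if } x\notin L\,. \]
Then
\begin{equation}\label{freq}
 \frq_\gL(x,y,z)=\int_H f_xf_yf_z\,d\theta
 \qquad (x\in L,\ y,z\in\RR^d)\,.
\end{equation}
Indeed, $t+x\in\gL$ forces $t\in L$, so both sides vanish unless $y,z\in L$. In
that case apply (ii) to $(\gO-x^\star)\cap(\gO-y^\star)\cap(\gO-z^\star)$. It
follows from \eqref{freq} that all translates of $\gL$ have the same $3$-point
correlation.

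\section{Approximating by translates of the window}

Let
\[ E(\gO):=\{k\in\hat H:\widehat{\chF_\gO}(k)=0\}\,, \]
and note that $\widehat{\chF_\gO}=\widehat{\chF_\Sigma}$ by regularity. If
$H=\RR^m$ then $\widehat{\chF_\Sigma}$ is real analytic, because $\Sigma$ is
compact, and it is non-zero at $0$. So in this case $E(\gO)$ has empty interior.

\begin{lemma}\label{span}
Suppose that $E(\gO)$ has empty interior, and let $K\subset H$ be compact. Then
the restrictions to $K$ of the functions $f_x$, $x\in L$, span a dense subspace
of the real Hilbert space $L^2(K)$.
\end{lemma}

{\bf Proof:} Let $g\in L^2(K)$ be orthogonal to all of them. Extended by $0$,
it lies in $L^1(H)\cap L^2(H)$. The convolution
$y\mapsto\int g(h)\chF_\Sigma(h+y)\,d\theta(h)$ is continuous and is zero on
the dense set $L^\star$, so it is identically zero. Its Fourier transform is
$\overline{\hat g}\,\widehat{\chF_\Sigma}$. Thus the continuous function
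$\hat g$ vanishes on the dense set $\hat H\setminus E(\gO)$, and so everywhere.
Hence $g=0$. \qed

\section{From correlations to patches}\label{c2p}

\begin{prop}\label{patch}
Suppose that $E(\gO)$ has empty interior and that $0\in\Sigma^\circ$. Let
$\Gamma\subset\RR^d$ be any set with $\Gamma-\Gamma$ uniformly discrete and
$\gamma^{(3)}_\Gamma=\gamma^{(3)}_\gL$. Then for each $R>0$ there is a
$t\in\Gamma$ with
\[ (\Gamma-t)\cap C_R\subset\vL(\Sigma)\,. \]
\end{prop}

{\bf Proof:} Let $F$ be the finite set
$((\Gamma-\Gamma)\cap C_R)\setminus\vL(\Sigma)$, and put
\[ s(t):=\chF_\Gamma(t)-\sum_{z\in F}\chF_\Gamma(t+z)\,,\qquad
 \sigma:=f_0-\sum_{z\in F}f_z\,. \]
If $s(t)>0$ then $t\in\Gamma$ and $\Gamma-t$ misses $F$, so $t$ is as required.

The function $\sigma$ is bounded and vanishes outside a compact set $K$. For
$z\in F$, either $z\notin L$ or $z^\star$ lies outside the closed set $\Sigma$,
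and in both cases $f_z$ vanishes near $0$. So $\sigma=1$ on an open
neighbourhood $U$ of $0$. The quadratic form $u\mapsto\int u^2\sigma\,d\theta$
is continuous on $L^2(K)$ and positive at $\chF_U$. By Lemma~\ref{span} it is
positive at some finite sum $u=\sum_ic_if_{x_i}$ with $c_i\in\RR$, $x_i\in L$.
With the same coefficients, put $v(t):=\sum_ic_i\chF_\Gamma(t+x_i)$. Multiplying
out, and using $\frq_\Gamma=\frq_\gL$ and \eqref{freq}, we get
\begin{align*}
 \lim_{T\to\infty}T^{-d}\sum_{t\in C_T}v(t)^2s(t)
 &=\sum_{i,j}c_ic_j\Bigl(\frq_\Gamma(x_i,x_j,0)
   -\sum_{z\in F}\frq_\Gamma(x_i,x_j,z)\Bigr)\\
 &=\int_H u^2\sigma\,d\theta\;>\;0\,,
\end{align*}
where each sum over $t$ has only finitely many non-zero terms. Since
$v^2\ge0$, we have $s(t)>0$ for some $t$. \qed

\section{From patches to model sets}\label{p2ms}

We can now prove the theorem of Deng and Moody.

\begin{theorem}\label{main}
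Let $\gL=\vL(\gO)$ be a regular model set for which $E(\gO)$ has empty
interior, as is always the case when $H=\RR^m$. Let $\Gamma\subset\RR^d$ be a
model set, regular or not, from any cut and project scheme. If $\Gamma$ has the
same $3$-point correlation as $\gL$, then it differs from a translate
$x+\vL(y+\gO)$ of $\gL$ by a set of density $0$.
\end{theorem}

{\bf Proof:} Shifting $\gO$ in $H$ changes neither the hypotheses nor the
conclusion, so assume that $0\in\Sigma^\circ$. Write $\vL_1$ and
$x\mapsto x^\diamond$ for the maps $\vL$ and $x\mapsto x^\star$ of the scheme of
$\Gamma$. After translating $\Gamma$ in $\RR^d$ we have
\[ M:=\vL_1(V)\subset\Gamma\subset\vL_1(\overline V)\,, \]
where $V$ is a relatively compact open neighbourhood of $0$ in the internal
group of that scheme.

\smallskip
{\em Interior points.} Let $P\subset M$ be finite, with $0\in P$. The set
$\bigcap_{p\in P}(V-p^\diamond)$ is an open neighbourhood of $0$, so by (i) the
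points $t$ with $t+P\subset\Gamma$ are relatively dense. Hence, for large $R$,
the part of $\Gamma$ in any cube of side $R$ contains a translate of $P$. By
Prop.~\ref{patch}, $r+P\subset\vL(\Sigma)$ for some $r\in\RR^d$. As $0\in P$, this
gives $r\in L$, $P\subset L$ and $r^\star\in\bigcap_{p\in P}(\Sigma-p^\star)$.
Thus $M\subset L$, and the compact sets $\Sigma-p^\star$, $p\in M$, have the
finite intersection property. Let $a$ be a common point and put $W:=\Sigma-a$.
Then $M\subset\vL(W)$.

\smallskip
{\em Boundary points.} Let $z\in\Gamma$. Since $M^\diamond$ is dense in
$\overline V$, there is a net $(m_i)$ in $M$ with $m_i^\diamond\to z^\diamond$.
Since $W$ is compact, we may assume that $m_i^\star$ converges too. For fixed
$i$ we have $\lim_j(z+m_i-m_j)^\diamond=m_i^\diamond\in V$, so $z+m_i-m_j\in M$
for all large $j$. Therefore $z\in L$ and $z^\star+m_i^\star-m_j^\star\in W$.
Taking the limit in $j$ and then in $i$ gives $z^\star\in W$. Thus
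$\Gamma\subset\vL(W)$.

\smallskip
{\em Densities.} By \eqref{freq},
$\dens\Gamma=\frq_\Gamma(0,0,0)=\theta(\Sigma)$. By (ii), $\vL(W)$ and
$\vL(\gO-a)$ also have density $\theta(\Sigma)$. So $\Gamma$ and $\vL(\gO-a)$
are subsets of $\vL(W)$ whose complements in it have density $0$, and they
differ from each other by a set of density $0$. \qed

\smallskip
\noindent{\bf Note:} If $\Gamma$ is regular, the step on boundary points can be
left out, since $\Gamma\setminus M$ then has density $0$ by (ii).

\section{Comments}

Nothing in this section is needed for the proof of Thm.~\ref{main}.

\subsection{The shift in internal space}\label{shift}
The word `translate' in Thm.~\ref{main}, and in \cite[Thm.~3]{DM}, cannot be
restricted to translations of $\RR^d$. Take the Fibonacci scheme, in which
$L=\ZZ[(1+\sqrt5)/2]$, $H=\RR$, and $x^\star$ is the algebraic conjugate of
$x$. The sets $\gL=\vL([0,1])$ and $\Gamma=\vL([\frac12,\frac32])$ have the
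same correlations. If $x\notin L$ then $x+\gL$ is disjoint from $\Gamma$. If
$x\in L$ then $x+\gL=\vL([x^\star,x^\star+1])$ with $x^\star\ne\frac12$, and by
(ii) this differs from $\Gamma$ by a set of positive density.

\subsection{Real internal spaces}\label{real}
When $H=\RR^m$, Prop.~\ref{patch} can be proved without Lemma~\ref{span}. We
use two extreme points as markers, an old device in reconstruction problems
(compare \cite{FCH}).

Choose $p,q\in\Sigma$ with $|p-q|$ maximal. If $p+h$ and $q+h$ both lie in
$\Sigma$, then $|p-q\pm h|\le|p-q|$, and the parallelogram law gives $h=0$. So
$(\Sigma-p)\cap(\Sigma-q)=\{0\}$. Let $s$, $\sigma$ and $U$ be as in
\S\ref{c2p}, and choose $x,y\in L$ with $x^\star,y^\star\in\Sigma^\circ$ close
to $p,q$. If they are close enough, compactness gives
$(\Sigma-x^\star)\cap(\Sigma-y^\star)\subset U$. Then $f_xf_y$ is $0$ outside
$U$ and is $1$ near $0$, so
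\[ \lim_{T\to\infty}T^{-d}\sum_{t\in C_T}
 \chF_\Gamma(t+x)\,\chF_\Gamma(t+y)\,s(t)
 =\int_Hf_xf_y\,\sigma\,d\theta>0\,. \]
Again $s(t)>0$ for some $t$. For real internal spaces, then, Thm.~\ref{main}
follows from (i), (ii) and compactness, with no further Fourier analysis.

\end{document}
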